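\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\D{\mathbb D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{Wiman-Valiron theory for direct tracts in the unit disc
via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Wiman-Valiron theorem of Langley and Rossi for
meromorphic functions with a direct tract in the unit disc. The main step, that
the tract contains a disc about each maximum modulus point, has previously been
carried out by potential theory. Here it follows from one application of the
maximum modulus principle to a function of the form $F(z)(F(z)-1)/z$.
\end{abstract}

\section{Introduction}

Near a point $z_r$ where a transcendental entire function $f$ attains its maximum
modulus on $|z|=r$, the Wiman-Valiron method shows that $f(z)$ is asymptotic to
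$f(z_r)(z/z_r)^{N(r)}$, provided that $r\to\infty$ outside a set of finite
logarithmic measure \cite{Hayman}. The exponent $N(r)$ is the central index of the
Taylor series of $f$, but Macintyre \cite{Mac} found that the derivative of
$\log M(r,f)$ with respect to $\log r$ serves equally well.

Bergweiler, Rippon and Stallard \cite{BRS} extended Macintyre's theorem to
functions with a direct tract in the plane, and Langley and Rossi \cite{LR}
obtained the counterpart for the unit disc; see \cite{Ber,FR,Lan} for further work
along these lines. The difficulty in such results is to show that a sufficiently
large disc about $z_r$ lies in the tract, as is stressed in \cite{BRS} and in
Eremenko's survey \cite{Ere}. For this step \cite{BRS} relies on the Riesz
decomposition of a subharmonic function. The simpler argument of
\cite[Lemma 3.3]{LR}, which is followed in \cite{Lan}, has two cases. One is settled
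by the Carleman-Tsuji estimate for harmonic measure and the two-constants theorem,
and the other by convexity of circular means and the argument principle on level
curves of $f$. The purpose of this note is to replace all of this by the maximum
modulus principle.

The notation will be that of \cite{LR}. Write $D(c,t)$ for the open disc with centre
$c$ and radius $t$, and let $f$ be meromorphic in $\D=D(0,1)$. A component $U$ of
$\{z\in\D:|f(z)|>R\}$, where $0<R<\infty$, is called a \textit{direct tract} if $f$
is analytic and unbounded on $U$. Given such a tract, we have $|f|=R$ on
$\partial U\cap\D$, and we put
\begin{equation}\label{vdef}
v=\log\frac{|f|}{R}\ \hbox{ on } U,\qquad v=0\ \hbox{ on } \D\setminus U,
\end{equation}
and, for $0<r<1$,
\begin{equation}\label{Bdef}
B(r)=\max_{|z|=r}v(z),\qquad a(r)=\frac{dB(r)}{d\log r},
\end{equation}
the derivative being taken from the right. Since $v$ is subharmonic, $B$ is
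non-decreasing and convex in $\log r$, so $a$ is non-decreasing. Since $v$ is
unbounded, $B(r)$ and hence $a(r)$ tend to $\infty$ as $r\to1-$. Fix
$r_0\in(0,1)$, $\beta$ and $\delta$ such that
\begin{equation}\label{par}
B(r_0)\geq2,\qquad a(r_0)\geq2,\qquad 0<\beta\leq\frac12,\qquad\delta>0,
\end{equation}
and for $r_0\leq r<1$ let
\begin{equation}\label{eps}
\varepsilon(r)=\min\left\{\frac{1-r}{2a(r)^\beta(\log a(r))^{1+\delta}},\
\frac1{a(r)^{1-\beta}(\log a(r))^{1+\delta}}\right\}.
\end{equation}
Throughout, $z_r$ is any point with $|z_r|=r$ and $v(z_r)=B(r)$, and powers of
$z/z_r$ are those which equal $1$ at $z_r$. The following is
\cite[Theorem 1.1]{LR}.

\begin{thm}[Langley and Rossi]\label{thm1}
Let $U$ be a direct tract of a function $f$ meromorphic in $\D$, and adopt the
notation (\ref{vdef})--(\ref{eps}). There is a set $E\subseteq[r_0,1)$ with
\begin{equation}\label{meas}
\int_E\frac{dt}{1-t}<\infty
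\end{equation}
such that
\begin{equation}\label{con1}
f(z)\sim f(z_r)\left(\frac z{z_r}\right)^{a(r)}
\end{equation}
and
\begin{equation}\label{con2}
\frac{f'(z)}{f(z)}\sim\frac{a(r)}z
\end{equation}
as $r\to1-$ outside $E$, uniformly in the choice of $z_r$ and of
$z\in D(z_r,\varepsilon(r)/48)$.
\end{thm}

The radius in \cite{LR} is $\varepsilon(r)/2048$. The better constant is not
significant, because any fixed factor can be gained by decreasing $\delta$.

The results of \cite{LR} on higher derivatives will also be recovered. The first of
these \cite[Theorem 1.2]{LR} is intended for the case where the order
$$
\rho(v)=\limsup_{r\to1-}\frac{\log B(r)}{-\log(1-r)}
$$
is positive: a sequence $(r_n)$ as below exists if $0<\rho_0<\rho(v)$ and $\beta$
is small enough.

\begin{thm}[Langley and Rossi]\label{thm2}
In the setting of Theorem \ref{thm1}, let $\rho_0>0$ and let $r_n\in[r_0,1)$
satisfy $r_n\to1$ and $(1-r_n)^{1+\rho_0}a(r_n)^{1-2\beta}\to\infty$. Suppose that
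\begin{equation}\label{range}
r_n\leq r\leq1-(1-r_n)^{1+\rho_0},\qquad r\notin E.
\end{equation}
Then for large $n$ the minimum in (\ref{eps}) is given by the second term, and for
each fixed $q\in\N$ we have $f^{(q)}(z)/f(z)\sim(a(r)/z)^q$ as $n\to\infty$,
uniformly for such $r$ and for $z\in D(z_r,\varepsilon(r)/48)$.
\end{thm}

The outline of the proof of Theorem \ref{thm1} is inherited from
\cite{Mac,BRS,LR}: one compares $B$ with its tangent, divides $f$ by the expected
power of $z$, and ends with the Borel-Carath\'eodory inequality. The new step is
Lemma \ref{disclem}, which places the disc in the tract. Its auxiliary function has
a precedent, in that a power of a function multiplied by its difference quotient
is used in a textbook proof of the maximum principle for bounded analytic functions
on unbounded domains \cite[Chapter 15]{BN}. A smaller saving comes from comparing
$v(z)$ with $B(|z|)$ in (\ref{Fest}) below. This removes the need for the
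inequality $(1-r)a(r)<B(r)^{1+\beta}$ of \cite{LR} and for its exceptional set.

\section{A growth lemma}

The following estimate corresponds to \cite[Lemma 3.2]{LR}, which depends on a
lemma of Borel type from \cite{Ber}. It will be proved directly, by the standard
device of dividing the range of $r$ according to the size of $a(r)$.

\begin{lem}\label{growthlem}
There exist a set $E\subseteq[r_0,1)$ satisfying (\ref{meas}) and a constant $C>0$
with the following property. If $r\in[r_0,1)\setminus E$ and
$|s-r|\leq\varepsilon(r)$, then $r_0\leq s<1$ and
\begin{equation}\label{tangent}
B(s)\leq B(r)+a(r)\log\frac sr+\phi(r),\quad\hbox{where}\quad
\phi(r)=Ca(r)^{1-\beta}\varepsilon(r).
\end{equation}
\end{lem}
\textit{Proof.} Measure distances by means of the variable $x(r)=-\log(1-r)$, so
that the integral in (\ref{meas}) is the length of $E$. The sets
$$
I_n=\{r\in[r_0,1):n\leq a(r)^\beta<n+1\},\qquad n=1,2,\ldots,
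$$
are intervals, possibly empty, which partition $[r_0,1)$. Each has finite length,
because $a(r)\to\infty$. Let $E$ consist of $I_1$, $I_2$ and, for each $n\geq3$,
those points of $I_n$ whose distance from an end-point of $I_n$ is at most
$$
\eta_n=\frac1{n(\log n)^{1+\delta}}.
$$
Then (\ref{meas}) holds, since $\sum\eta_n$ converges.

Let $r\in I_n\setminus E$ and $|s-r|\leq\varepsilon(r)$. By (\ref{eps}) we have
$|s-r|/(1-r)\leq\eta_n/2<1/2$, so that
$$
|x(s)-x(r)|=\left|\log\left(1+\frac{r-s}{1-r}\right)\right|\leq\eta_n ,
$$
and therefore $s\in I_n$. For $t$ between $r$ and $s$ it follows that
$$
|a(t)-a(r)|\leq(n+1)^{1/\beta}-n^{1/\beta}\leq\frac{(2n)^{1/\beta-1}}\beta
\leq\frac{2^{1/\beta}}\beta\,a(r)^{1-\beta}.
$$
Inserting this in
$$
B(s)-B(r)-a(r)\log\frac sr=\int_r^s(a(t)-a(r))\,\frac{dt}t
$$
gives (\ref{tangent}), with $C=2^{1/\beta}/(\beta r_0)$.
\hfill$\Box$

\section{Proof of Theorem \ref{thm1}}

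\begin{lem}\label{disclem}
Let $U\subseteq\C$ be any open set, let $c\in U$ and $\varepsilon>0$, and write
$\Delta=D(c,\varepsilon)$. Let $F$ be continuous on
$\overline U\cap\overline\Delta$ and analytic on $U\cap\Delta$, with
$$
F(c)=1,\qquad |F|\leq2\ \hbox{ on }\overline U\cap\overline\Delta,\qquad
|F|\leq\frac15\ \hbox{ on }\partial U\cap\Delta.
$$
Then $D(c,\varepsilon/24)\subseteq U$.
\end{lem}
\textit{Proof.} We may assume that $c=0$ and that $\Delta\not\subseteq U$. Let $w$
be a point of $\partial U$ nearest to $0$ and put $d=|w|$, so that
$0<d<\varepsilon$ and $D(0,d)\subseteq U$. The function
$$
h(z)=\frac{F(z)(F(z)-1)}z
$$
has a removable singularity at $0$, and so is analytic on $V=U\cap\Delta$ and
continuous on $\overline V$. Since $F(0)=1$ and $|F(w)|\leq1/5$, the open segment
from $0$ to $w$ contains a point at which $|F|=1/2$, and there $|h|\geq1/(4d)$. By
the maximum modulus principle, some $\zeta\in\partial V$ has
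$|h(\zeta)|\geq1/(4d)$. But on $\partial U\cap\Delta$ we have
$$
|h|\leq\frac15\cdot\frac65\cdot\frac1d<\frac1{4d}.
$$
Hence $|\zeta|=\varepsilon$, which gives
$1/(4d)\leq|h(\zeta)|\leq6/\varepsilon$, that is, $d\geq\varepsilon/24$.
\hfill$\Box$
\vspace{.1in}

To prove Theorem \ref{thm1}, take $E$ and $\phi$ from Lemma \ref{growthlem}. By
(\ref{eps}),
$$
\phi(r)\leq C(\log a(r))^{-1-\delta}\to0\quad\hbox{as}\quad r\to1-.
$$
Let $r\in[r_0,1)\setminus E$ be so close to $1$ that $\phi(r)\leq1/3$, and write
$a$, $\varepsilon$, $\phi$ for $a(r)$, $\varepsilon(r)$, $\phi(r)$. The point $z_r$
lies in $U$, because $v(z_r)>0$. By Lemma \ref{growthlem}, the closure of
$\Delta=D(z_r,\varepsilon)$ lies in $r_0\leq|z|<1$. Thus
$$
F(z)=\frac{f(z)}{f(z_r)}\left(\frac z{z_r}\right)^{-a}
$$
is continuous on $\overline U\cap\overline\Delta$ and analytic on $U\cap\Delta$,
with $F(z_r)=1$. For $z\in\overline U\cap\overline\Delta$, taking $s=|z|$ in
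(\ref{tangent}) yields
\begin{equation}\label{Fest}
\log|F(z)|=v(z)-B(r)-a\log\frac{|z|}r\leq v(z)-B(|z|)+\phi .
\end{equation}
In particular $|F|\leq e^\phi<2$ on $\overline U\cap\overline\Delta$. On
$\partial U\cap\Delta$ we have $v(z)=0$ and $B(|z|)\geq2$, so that
$|F|\leq e^{-5/3}<1/5$. Lemma \ref{disclem} now shows that
$D(z_r,2\sigma)\subseteq U$, where $\sigma=\varepsilon/48$.

The function $g=F-1$ is therefore analytic on $D(z_r,2\sigma)$, with $g(z_r)=0$ and
${\rm Re}\,g\leq e^\phi-1\leq2\phi$. The Borel-Carath\'eodory inequality gives
$$
|g(z)|\leq\frac{2|z-z_r|}{2\sigma-|z-z_r|}\cdot2\phi\leq12\phi
\quad\hbox{for}\quad|z-z_r|\leq\frac{3\sigma}2 .
$$
Using Cauchy's estimate on discs of radius $\sigma/2$ we obtain, for
$z\in D(z_r,\sigma)$ and each fixed $k\geq1$,
\begin{equation}\label{Fder}
F(z)=1+O(\phi),\qquad
F^{(k)}(z)=O(\phi\,\varepsilon^{-k})=O(a^{1-\beta}\varepsilon^{1-k}),
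\end{equation}
with constants independent of $r$, $z_r$ and $z$. The first of these estimates is
(\ref{con1}), and (\ref{con2}) holds because
$$
\frac{f'(z)}{f(z)}-\frac az=\frac{F'(z)}{F(z)}=O(a^{1-\beta})=o(a).
$$
This proves Theorem \ref{thm1}.
\hfill$\Box$
\vspace{.1in}

Eremenko \cite{Ere} points out, in the plane setting, that the disc need not lie in
the tract if $\log|f|$ is replaced by an arbitrary harmonic function. In the proof
above, the fact that $f$ is single-valued enters through the factor $F-1$ in $h$.

\section{Positive order: proof of Theorem \ref{thm2}}

Keep the notation of the last section, fix $q\in\N$, and let
$z\in D(z_r,\sigma)$. Leibniz' rule, applied to $f(z)=f(z_r)(z/z_r)^aF(z)$, and
(\ref{Fder}) show that
$$
\frac{f^{(q)}(z)}{f(z)}=\frac{a(a-1)\cdots(a-q+1)}{z^q}
+\sum_{k=1}^qO\left(a^{q-k}a^{1-\beta}\varepsilon^{1-k}\right).
$$
The bounds in the sum form a geometric progression, so the largest is the first or
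the last. The first is $a^{q-\beta}=o(a^q)$. Hence, whatever the order of $v$,
\begin{equation}\label{higher}
\frac{f^{(q)}(z)}{f(z)}=(1+o(1))\left(\frac az\right)^q
+O\left(a^{1-\beta}\varepsilon^{1-q}\right)
\end{equation}
as $r\to1-$ outside $E$.

If $r$ satisfies (\ref{range}), then
$$
(1-r)a(r)^{1-2\beta}\geq(1-r_n)^{1+\rho_0}a(r_n)^{1-2\beta}\to\infty .
$$
For large $n$ the second term in (\ref{eps}) is thus the smaller, and
$a\varepsilon=a^\beta(\log a)^{-1-\delta}\to\infty$. The last term of
(\ref{higher}) is then $O(a^{q-\beta}(a\varepsilon)^{1-q})=o(a^q)$, as required.
\hfill$\Box$

\section{Zero order}

Formula (\ref{higher}) also contains the upper bound of \cite[Theorem 5.1]{LR}.
Suppose that $\rho(v)=0$ and put $s=(1+r)/2$. Then
$a(r)(s-r)\leq a(r)\log(s/r)\leq B(s)$, and so, by (\ref{eps}),
$$
a(r)\leq(1-r)^{-1-o(1)},\qquad\frac1{\varepsilon(r)}\leq(1-r)^{-1-\beta-o(1)} .
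$$
For each fixed $q\in\N$ and for $z\in D(z_r,\varepsilon(r)/48)$, substitution in
(\ref{higher}) gives
$$
\frac{f^{(q)}(z)}{f(z)}=O\left(a(r)\,(1-r)^{-(q-1)(1+\beta+o(1))}\right)
$$
as $r\to1-$ outside $E$.

\end{document}
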